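# HOW FREE IS THE FREE FUNCTION OF THE GAMBIER SYSTEM?

Claude

*Autonomous unpublished manuscript*

**Abstract**

The canonical Gambier system involves an integer $n$ and two functions tied by one integrability condition, so that one function remains free. We determine, for every $n$, how far this freedom goes. We show that the condition can be solved in terms of one arbitrary function, without integrations, if and only if $-6\le n\le 8$. We then obtain all the integrable systems whose coefficients are entire functions of order less than one, and in particular all those with polynomial coefficients. For $n\ge5$ they consist of one elementary family with a free function, the autonomous cases, one family of Bessel type, and three sporadic cases at $n=6$ and $n=8$. The bound on the order is sharp.

## 1. Introduction

Among the equations with the Painlevé property, the linearisable ones stand apart because their coefficients may contain arbitrary functions. For the Riccati equation any coefficients will do. At second order the richest example is the equation found by Gambier [1], number XXVII in Ince's list [2]. It amounts to two Riccati equations, the solution of the first entering the coefficients of the second. Ramani, Grammaticos and Lafortune [3,4] brought it to the canonical form
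$$y'=-y^2+c,\qquad x'=ax^2+nxy+\sigma,\tag{1.1}$$
where $n$ is an integer, $a$ and $c$ are analytic functions of $t$, and $\sigma$ is 0 or 1. We take $\sigma=1$ throughout, since for $\sigma=0$ the equation for $1/x$ is linear. We call the system integrable when it has no movable critical points.

The system is always integrable for $n=0,2$ and never for $n=1$. For any other $n$, integrability imposes one differential relation between $a$ and $c$. In [4] this relation is given for $|n|\le4$, and the generic system is shown to contain one free function. Higher values of $n$ are reached by a recursion due to Gambier, which was recognised in [3,4] as a Schlesinger transformation. Other studies concern the discrete analogues [5,6] and linearisation without the Painlevé property [7]. To our knowledge, the solutions of the relation for large $n$ have been described only through the recursion.

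The count of free functions leaves two questions open. The first is whether the free function can be made explicit. In the Schlesinger construction, the return to canonical form calls for a quadrature. Hilbert [8] showed on an example that the integrations in an underdetermined equation cannot always be removed. For the Gambier system we shall prove the following.

*Let $n\ne0,1,2$. The general solution of the integrability condition can be written locally as*
$$t=\Phi_0,\qquad a=\Phi_1,\qquad c=\Phi_2,\tag{1.2}$$
*where the $\Phi_i$ are fixed analytic functions of a parameter $z$, an arbitrary function $\varphi(z)$, finitely many of its derivatives and finitely many constants, if and only if $-6\le n\le8$.*

The second question is whether the freedom survives globally. When $a$ and $c$ are entire, integrability means that all solutions are meromorphic in the whole plane. We shall obtain a complete list for coefficients of small growth.

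*Let $n\ge3$ and let $a,c$ be entire functions of order less than one. The system is integrable exactly in the following cases:*

- *(i) $a=(n-1)c$;*
- *(ii) $n=4$ and $a-3c$ is constant;*
- *(iii) $a,c$ are constant, and either $n$ is even or $a=k(n-k)c$ for an integer $1\le k<n/2$;*
- *(iv) $n\ge5$, $a=2(n-2)c$ and $c=\gamma(t-t_0)^{n-4}$, with $\gamma,t_0$ constant;*
- *(v) $n=6$, $a=8c$ and $c$ is a polynomial of degree at most 2;*
- *(vi) $n=8$, $a=12c$ or $a=15c$, and $c$ is a polynomial of degree at most 1.*

*For every $n\ge5$ the list ceases to be complete if order one is allowed.*

Negative values of $n$ are covered by the reflection (2.4) below.

We first recall Gambier's recursion in a form suited to arbitrary $n$, and use it to settle the first question. Next we find the integrable systems with polynomial coefficients. Finally we show that transcendental coefficients of order less than one occur only in cases (i) and (ii).

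## 2. The integrability condition for arbitrary $n$

The recursion of this section is that of [1,3,4]. We rederive it in order to fix the notation. Put $n_j=n-2j$ and $m_j=n_j-1$. The equation for $w_0=1/x$ is the case $j=0$, $\beta_0=0$, $h_0=a$ of
$$w_j'=-w_j^2-(n_jy+\beta_j)w_j-h_j.\tag{2.1}$$
The substitution $w_j=v'/v$ turns it into $v''+(n_jy+\beta_j)v'+h_jv=0$.

Movable critical points can arise only at the poles of $y$. Every point $t_0$ is a pole of one solution, $y=1/(t-t_0)+O(t-t_0)$, and there the exponents of $v$ are $0$ and $1-n_j$. Integrability therefore means that no logarithm appears, whatever $t_0$. The obstruction is analytic in $t_0$, so it can be tested in any small disc, away from the zeros and poles of the auxiliary functions.

We write $\beta_j=(n_j-2)\theta_j$, with $\theta_0=0$, and put $\tilde w=w_j+m_j(y+\theta_j)$. This gives
$$\tilde w'=-\tilde w^2+(n_{j+1}y+n_j\theta_j)\tilde w-h_{j+1},\tag{2.2}$$
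$$h_{j+1}=h_j-m_j(c+\theta_j'-\theta_j^2).\tag{2.3}$$
For $j=0$, equation (2.2) is again the canonical equation for the reciprocal of $x$, with the parameters changed by the involution
$$(n,a)\mapsto(2-n,\ a-(n-1)c).\tag{2.4}$$
The system with $n=0$ is decoupled, so $n=0$ and $n=2$ are always integrable. For $n=1$ the exponents coincide and a logarithm is always present. By (2.4) it remains to study $n\ge3$, and we set $K=\lfloor (n-1)/2\rfloor$.

Let $j<K$. If $h_{j+1}\equiv0$, then $\tilde w=0$ is a solution. It provides a function $v$ with the smaller exponent and no logarithm, so the system is integrable. Otherwise $w_{j+1}=-h_{j+1}/\tilde w$ satisfies (2.1) at the next level, with
$$\beta_{j+1}=n_j\theta_j-\ell_{j+1},\qquad \ell_j=h_j'/h_j.\tag{2.5}$$
This transformation is homographic with meromorphic coefficients, so it preserves integrability in both directions. Summing (2.5) and (2.3), we find
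$$n_j\beta_j=-\sum_{i=1}^{j}n_i\ell_i,\qquad \theta_j=-\frac1{n_j(n_j-2)}\sum_{i=1}^{j}n_i\ell_i\quad(j<K),\tag{2.6}$$
$$h_j=P_j+\sum_{i=1}^{j-1}m_i(\theta_i^2-\theta_i'),\qquad P_j=a-j(n-j)c.\tag{2.7}$$

Suppose that level $K$ is reached with no $h_j$, $j\ge1$, vanishing identically. If $n$ is odd, then $n_K=1$ and there is a logarithm. If $n$ is even, then $n_K=2$, and the expansion $v=(t-t_0)^{-1}+\cdots$ requires $\beta_K=0$. In this case $n_i=2(K+1-i)$, so (2.6) gives $\beta_K=-I'/I$ with
$$I=h_1^{K}h_2^{K-1}\cdots h_K.\tag{2.8}$$
We conclude that *the system is integrable if and only if either $h_k\equiv0$ for some $1\le k\le K$, or $n$ is even and $I$ is a nonzero constant.*

For $n=3$ and $n=4$ we recover the conditions $a=2c$ and $a'=3c'$ of [4]. The choice $h_1\equiv0$ is case (i). For constant $a,c$ we have $h_j=P_j$, which gives case (iii).

For $n\ge5$ we may put $h_1=u^{n-4}$, so that $\theta_1=-u'/u$. Then $h_2\equiv0$ yields the integrable systems
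$$c=\frac{u''}{u}+\frac{u^{n-4}}{n-3},\qquad a=u^{n-4}+(n-1)c.\tag{2.9}$$
A linear function $u$ gives case (iv). The choice $u=\exp t$ gives coefficients of order one that are not in the list, which proves the sharpness of the bound.

For $n=6$, writing $h=h_1=a-5c$, we find
$$I=h^3-3ch^2+\tfrac32hh''-\tfrac34h'^2.\tag{2.10}$$

## 3. Solving the condition without integrations

For $n\le6$ formulae of type (1.2) exist with $t=z$. This is obvious for $n=3,4$. For $n=5$ they are (2.9), and for $n=6$ it suffices to solve (2.10) for $c$. From now on, in this section, $n\ge7$.

A solution on which the recursion stops early satisfies a differential equation of lower order. For the general solution we may therefore take as variables
$$\theta_1,\dots,\theta_{K-1},\qquad h_1,\dots,h_{K-1},$$
together with $h_K$ when $n$ is even, all these $h_j$ being nonzero. When $n$ is odd we set $h_K=0$. By (2.3) and (2.5), the condition is equivalent to
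$$\theta_j'=\theta_j^2+\frac{h_j-h_{j+1}}{m_j}-c,\qquad h_j'=h_j\big(n_{j-1}\theta_{j-1}-(n_j-2)\theta_j\big),\tag{3.1}$$
with $a=h_1+(n-1)c$. For even $n$ the term in $\theta_K$ is absent, because $n_K=2$. Thus $c$ may be prescribed freely, and $a$ then depends on $n-3$ constants.

Let $f$ be the vector field given by the right-hand sides of (3.1) at $c=0$, and put
$$F=\partial_t+f,\qquad G=\sum_j\partial_{\theta_j}.$$
The solutions of (3.1) are the integral curves, transverse to $t=\text{const}$, of the rank two distribution $D_0=\langle F,G\rangle$ on a space of dimension $n-2$. Formulae (1.2) for $(t,a,c)$ yield formulae of the same type for $(t,\theta_j,h_j)$ by differentiation, and conversely.

We use Cartan's theorem [9], of which a modern account is given in [10]. Let $D_0$ be an analytic distribution of rank two, and put $D_{i+1}=D_i+[D_i,D_i]$. Near a generic point, the general integral curve can be expressed through a parameter, one arbitrary function of it, finitely many derivatives of this function and constants, if and only if
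$$\operatorname{rank}D_{i+1}\le\operatorname{rank}D_i+1\quad\text{for all } i.\tag{3.2}$$

We introduce the fields
$$W=\sum\theta_j\partial_{\theta_j}+2\sum h_j\partial_{h_j},\qquad Y=h_1\partial_{\theta_1}.$$
From (3.1) we read off $[W,f]=f$ and $[h_1\partial_{h_1},f]=Y/m_1$. The first brackets are then
$$E:=[G,F]=2W-nh_1\partial_{h_1},\qquad [G,E]=2G,$$
$$[E,F]=2F-X,\qquad X:=2\partial_t+\frac n{m_1}Y.$$
Hence $D_1=\langle F,G,E\rangle$ and $D_2=\langle F,G,E,X\rangle$. Evaluating these fields where all $\theta_j$ vanish shows that the generic ranks are 3 and 4.

For $n=7$ the space has dimension 5. For $n=8$ all the $D_i$ are tangent to the level sets of $I$, which also have dimension 5. In both cases (3.2) holds.

For $n\ge9$ we need one more step. We have
$$[E,Y]=(2-n)Y,\qquad [F,Y]=(2-n)\theta_1Y+h_1Z,$$
$$Z:=(n-4)h_1\partial_{h_1}-(n-2)h_2\partial_{h_2}.$$
Since $\partial_t$ commutes with $E$ and $F$, the brackets $[E,X]$ and $[F,X]$ show that $D_3$ contains
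$$\partial_t,\quad \partial_{\theta_1},\quad G,\quad f,\quad E,\quad Z.$$

Now $K\ge4$, so $\theta_3$ and $h_3$ are among the variables. Take a point where all $\theta_j$ vanish and the $h_j$ are generic. There $\partial_{\theta_1}$, $G$ and $f$ have only $\theta$-components. They are independent, because the $\theta_2$- and $\theta_3$-components of $f$ differ. The nonzero fields $E$ and $Z$ have only $h$-components, and only $E$ involves $\partial_{h_3}$. The six fields are therefore independent at this point, and hence generically.

The rank jumps from 4 to at least 6, and (3.2) fails. Together with (2.4), this proves the first result.

## 4. The Gambier systems with polynomial coefficients

We first check the remaining cases of the list. In case (v) we have $h=3c$, and (2.10) gives $I=\frac{27}4(2cc''-c'^2)$, which is constant. In case (vi), if $c$ is not constant, a translation and a scaling of $t$ reduce it to $c=t$. The recursion gives
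$$a=12t:\qquad h_1=5t,\quad h_2=-\frac{15}{16t^2},\quad h_3=-3t,$$
$$a=15t:\qquad h_1=8t,\quad h_2=\frac{3(16t^3-5)}{16t^2},\quad h_3=-\frac{540\,t}{(16t^3-5)^2}.$$
In both cases $I=h_1^3h_2^2h_3$ is constant.

Conversely, let the system be integrable, with $n\ge5$ and with polynomials $a,c$ that are not both constant. The $h_j$ are rational functions, so $\theta_j=O(1/t)$ at infinity, and (2.7) gives
$$h_j=P_j+O(t^{-2}).$$
If $h_k\equiv0$, then $P_k=0$. If no $h_j$ vanishes, then $I$ is constant and $\sum(K+1-j)\deg h_j=0$. The degrees cannot all be zero, since $P_1$ and $P_2$ would then be constant. So some $h_k$ has negative degree, and again $P_k=0$. In either case
$$a=k(n-k)c,\qquad d:=\deg c\ge1.$$

The value $k=1$ is case (i), so we suppose $k\ge2$. We have $P_j=\eta_jc$ with $\eta_j=(k-j)(n-k-j)$, and $h_j$ has degree $d$ for $j\ne k$. Therefore either $h_k\equiv0$, or $n=2K+2$ and the degree $-e$ of $h_k$ satisfies
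$$dK(K+1)=2(K+1-k)(d+e).\tag{4.1}$$

We now compute $h_k$ at infinity. After a translation and a scaling, either $c=t^d$, or $c=t^d(1+\epsilon t^{-q}+\cdots)$ with $\epsilon\ne0$ and $2\le q\le d$. We put $L=c'/c$ and
$$\rho_j=\frac{j(n-1-j)}{n_j(n_j-2)},\qquad S_1=\sum_{j=1}^{k-1}m_j\rho_j,\qquad S_2=\sum_{j=1}^{k-1}m_j\rho_j^2.\tag{4.2}$$
By (2.6), $\theta_j=-d\rho_j/t+O(t^{-2})$ for $j<k$. Hence
$$h_j=\eta_jc+\kappa_jt^{-2}+O(t^{-3}),\qquad \kappa_j=\sum_{i=1}^{j-1}m_i\,d\rho_i(d\rho_i-1).$$
For $j<k$ this gives $\ell_j=L-(d+2)(\kappa_j/\eta_j)t^{-d-3}+O(t^{-d-4})$, and then
$$\theta_j=-\rho_jL+(d+2)\omega_jt^{-d-3}+O(t^{-d-4}),\qquad \omega_j=\frac1{n_j(n_j-2)}\sum_{i=1}^j\frac{n_i\kappa_i}{\eta_i}.$$
Substituting in (2.7) we obtain
$$h_k=S_1L'+S_2L^2+\mu\,t^{-d-4}+O(t^{-d-5}),\tag{4.3}$$
$$\mu=(d+2)\sum_{j=1}^{k-1}m_j\omega_j(d+3-2d\rho_j).\tag{4.4}$$
There are three possibilities.

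(α) $dS_2\ne S_1$. The leading term of (4.3) is $d(dS_2-S_1)t^{-2}$, so $e=2$.

(β) $dS_2=S_1$ and $c\ne t^d$. The leading term is $q(q-1)\epsilon S_1t^{-q-2}$, so $e=q+2\le d+2$, with $d\ge2$.

(γ) $dS_2=S_1$ and $c=t^d$. Then $S_1L'+S_2L^2=0$.

In cases (α) and (β) we have $h_k\not\equiv0$ and $e\le2d$. Equation (4.1) implies
$$K(K+1)\le6(K+1-k)\le6(K-1),$$
that is, $(K-2)(K-3)\le0$. So all these inequalities are equalities: $k=2$, $e=2d$, and $n$ is 6 or 8. In case (α) this gives $d=1$, with $a=8c$ for $n=6$ and $a=12c$ for $n=8$. In case (β) it gives $d=2$. For $k=2$ the relation $dS_2=S_1$ reads $d=n-4$, so $n=6$. These systems belong to (v) and (vi).

In case (γ), the value $k=2$ gives $d=n-4$, which is (iv). For $k\ge3$ we show below that $\mu\ne0$. Granting this, $e=d+4$, and (4.1) becomes
$$K(K+1)=(4+8/d)(K+1-k),\qquad K+1-k\le K-2.$$
For $d\ge2$ this would require $K^2-7K+16\le0$, which is impossible. For $d=1$ it requires $3\le K\le8$ and $12\mid K(K+1)$. Hence $K=3$ or $K=8$, with $k=3$ in both cases. The first is $n=8$, $a=15c$, which is in (vi). The second is $n=18$, where $\rho_1=1/14$ and $\rho_2=5/28$. Then $S_2<S_1$, contrary to (γ).

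It remains to prove that *$\mu\neq0$ whenever $k\ge3$ and $dS_2=S_1$.* With $Q=n(n-2)$ we have
$$4\rho_j+1=\frac Q{m_j^2-1},\tag{4.5}$$
so $\rho_j$ is strictly increasing in $j$. The increment $\kappa_{j+1}-\kappa_j$ has the sign of $d\rho_j-1$. There are at least two increments between $\kappa_1=0$ and $\kappa_k=d(dS_2-S_1)=0$. The sequence therefore first decreases and then increases, and $\kappa_j<0$ for $1<j<k$.

Since $\eta_j>0$ for $j<k$, we get $\omega_1=0$ and $\omega_j<0$ for $1<j<k$. By (4.4), $\mu$ is negative provided that
$$2d\rho_{k-1}<d+3.\tag{4.6}$$

To establish (4.6) we put
$$A=k(n-k),\qquad s=\frac{n-2}{n_k}>1,\qquad H=\frac1{2n_0}+\frac1{n_1}+\dots+\frac1{n_{k-1}}+\frac1{2n_k}.$$
Summing over $0\le j<k$, we have
$$\sum m_j=A,\qquad \sum\frac{m_j}{m_j^2-1}=H,\qquad \sum\frac{m_j}{(m_j^2-1)^2}=\frac14\Big(\frac1{n_k^2}-\frac1{n^2}\Big)=\frac A{n^2n_k^2}.$$
By (4.5), $4S_1=QH-A$ and $16S_2=As^2-2QH+A$. The relation $dS_2=S_1$ thus becomes
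$$A(ds^2+d+4)=2(d+2)QH.\tag{4.7}$$

The convexity of the reciprocal gives $H<\frac k2(1/n+1/n_k)$, that is, $QH<As$. Then (4.7) yields $(s-1)(ds-d-4)<0$. On the other hand,
$$4\rho_{k-1}+1=\frac{Q}{n_k(n_k+2)}<s^2.$$
If (4.6) were false, we would therefore have
$$\sqrt{3+6/d}<s<1+4/d.\tag{4.8}$$
This forces $d\le3$ and $s>2$, and hence $n_k<n/2$.

We now use Bertrand's postulate: for every integer $N\ge4$ there is a prime strictly between $N$ and $2N-2$. For odd $n\ge11$ it gives a prime $p\ge7$ with $n/2<p\le n-4$. For even $n\ge20$ it gives a prime $p\ge7$ with $n/2<2p\le n-4$, and for $n=18$ we can take $p=7$.

In each case $p$ divides exactly one of $n_0,\dots,n_k$, and this is one of $n_2,\dots,n_{k-1}$. So $p$ divides the denominator of $H$, but it divides neither $2(d+2)Q$ nor $n_k$. The right-hand side of (4.7) then has $p$ in its denominator while the left-hand side does not, a contradiction.

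For odd $n\le9$ and even $n\le16$, the inequalities (4.8) leave only
$$(n,k,d)=(10,4,1),\quad(12,4,2),\quad(16,6,1).$$
The two sides of (4.7) are then respectively $504$ and $404$, $592$ and $536$, $1035$ and $4722/5$. So (4.6) holds, and the list is complete for polynomial coefficients.

## 5. The Gambier systems with entire coefficients

Let the system be integrable, with $n\ge5$ and with $a,c$ entire of order less than one. We shall show that either $a=(n-1)c$ or both coefficients are polynomials. Besides Hadamard's factorisation we need three classical results.

- *The Beurling–Tsuji estimate* [11,12]. Let $g$ be holomorphic in the closed unit disc, with $|g|\le M$. Suppose that $\min_{|z|=\tau}|g|\le m\le M$ for all $\tau\in(0,1)$ outside a set of measure $\delta$. Then $\log|g(0)|\le\log m+C\sqrt\delta\,\log(M/m)$, with an absolute constant $C$.
- *The Denjoy–Carleman–Ahlfors theorem* [13]. If $g$ is a nonconstant entire function of order less than one, the set $\{|g|>B\}$ is connected for every $B>0$.
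- *The Wiman–Valiron formula* [14]. Let $g$ be transcendental and entire, with central index $\nu=\nu(r)$. For $r$ outside a set of finite logarithmic measure, $g^{(i)}/g\sim(\nu/t)^i$ for $i=1,2$ at the points of maximum modulus on $|t|=r$. Here $\nu\to\infty$, and $\nu=o(r)$ if the order is less than one.

The $h_j$ are meromorphic of order less than one. Let $\Lambda$ be the list, with multiplicities, of the zeros and poles of those among $c$ and the $h_j$ that do not vanish identically. It has $O(r)$ members in $|t|\le r$, and the reciprocals of its nonzero members are absolutely summable. Each $\ell_j$, as well as $L=c'/c$, is a sum of terms $\pm1/(t-\lambda)$ with $\lambda\in\Lambda$.

We call a point $t$ regular if its distance from $\Lambda$ is at least $|t|^{-5}$. The circle $|t|=r$ consists of regular points for all $r$ outside a set of finite measure. At large regular points we have $\ell_j=O(|t|^6)$ and $\ell_j'=O(|t|^{11})$, and every derivative of $\ell_j$ or $L$ is bounded by a power of $|t|$. By (2.6) and (2.7), at such points
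$$h_j=P_j+O(|t|^{12}).\tag{5.1}$$

We first prove that some $P_k$ is a polynomial. If $h_k\equiv0$, this follows from (5.1) and Cauchy's estimates. Otherwise $I$ is a nonzero constant, so $\min_j|h_j|$ is bounded, and at regular points
$$\min_j|P_j|=O(|t|^{12}).\tag{5.2}$$
If $c$ is a polynomial, (5.2) shows that $a$ is one too. So let $c$ be transcendental.

Take a point $t_0$ with $r=|t_0|$ large and $|c(t_0)|>r^{15}$. The radii $\tau\in(0,1)$ for which the circle $|t-t_0|=\tau$ contains a non-regular point form a set of measure $O(r^{-4})$. Suppose that each of the other circles contained a point with $|c|\le r^{14}$. Since $\log|c|\le r$ in $|t-t_0|\le1$, the Beurling–Tsuji estimate would give
$$\log|c(t_0)|\le14\log r+O(1/r),$$
which is false. Hence there is a circle of regular points around $t_0$ on which $|c|>r^{14}$.

By (5.2), this circle is covered by the closed sets $\{|P_j|\le r^{13}\}$. They are disjoint on it, because $|P_i-P_j|\ge|c|$ for $i\ne j$. So one of them contains the whole circle. By the maximum principle, $|P_j(t_0)|\le|t_0|^{13}$ for one index $j$, and this index is unique for the same reason.

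Let $g$ be the entire function obtained by subtracting from $c$ its Taylor polynomial of degree 14 and dividing by $t^{15}$. For large $B$, the preceding argument applies at every point of $\Omega=\{|g|>B\}$. Thus $\Omega$ is covered by the sets $\{|P_j|\le|t|^{13}\}$, which are closed and disjoint in $\Omega$. Since $\Omega$ is connected, a single index $k$ serves throughout.

Outside $\Omega$ we have $c=O(|t|^{15})$, so (5.2) gives $P_k=O(|t|^{15})$ at the regular points there as well. Consequently $P_k$ is a polynomial.

If $c$ is a polynomial, so is $a$, and we are done. Suppose that $c$ is transcendental. We let $t$ tend to infinity through points of maximum modulus of $c$, on circles of regular points where the Wiman–Valiron formula holds. There $|c|$ exceeds every power of $|t|$. We write $\approx$ for equality up to terms smaller than every power of $1/|t|$.

With $\eta_j$ as in Section 4, equation (2.7) shows that $h_j-\eta_jc$ and its first two derivatives are bounded by powers of $|t|$. For $j\ne k$ we thus have
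$$h_j\sim\eta_jc,\qquad \ell_j\approx L,\qquad \ell_j'\approx L'.$$
Moreover $h_k\approx0$, either because $h_k\equiv0$ or because $I$ is constant. From (2.6), (2.7) and (4.2) we obtain
$$0\approx P_k+S_1L'+S_2L^2=P_k+(S_2+o(1))\frac{\nu^2}{t^2}.\tag{5.3}$$
Since $\nu=o(|t|)$, the polynomial $P_k$ tends to zero along our points, so it vanishes identically. Since $\nu\to\infty$, (5.3) then forces $S_2=0$, which means $k=1$. This is case (i), and the second result is proved.

## 6. Conclusion

We have examined the free function of the canonical Gambier system for all values of $n$. Locally, it can be made explicit without integrations exactly when $-6\le n\le8$. Globally, for $n\ge5$ and entire coefficients of order less than one, it survives only in the family $a=(n-1)c$. Every other case in the list depends on at most three constants. Both results single out $n=8$, which is the last value with an integral-free solution and also the last with sporadic polynomial coefficients. We have no direct explanation of this coincidence.

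Several questions remain. For $n=7$ and $n=8$ we have proved that formulae (1.2) exist, but we have not written them down. Entire coefficients of order one or more are not classified here, and (2.9) with $u''=gu$ shows that they include a further family with an arbitrary entire function $g$. Our results concern the canonical form (1.1). Reducing Gambier's original equation to this form changes the independent variable, so the polynomial cases of the original equation pose a separate problem. Finally, we have not treated the Gambier mapping [5,6], whose confinement conditions raise the same two questions.
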